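\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\A}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathrm{Q}}\newcommand{\M}{\mathrm{M}}\newcommand{\J}{\mathrm{J}}
\newcommand{\E}{\mathrm{E}}\newcommand{\F}{\mathrm{F}}\newcommand{\G}{\mathrm{G}}
\newcommand{\Co}{\mathrm{Co}}\newcommand{\Fi}{\mathrm{Fi}}\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GU}{\mathrm{GU}}\newcommand{\GO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Fix}{\mathrm{Fix}}\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Nor}{\mathbf{N}}\newcommand{\Cen}{\mathbf{C}}\newcommand{\Rad}{\mathbf{R}}
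\newcommand{\Z}{\mathbf{Z}}\newcommand{\bO}{\mathbf{O}}\newcommand{\Ga}{\Gamma}
\newcommand{\oo}{^{(\infty)}}\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[$2$-Arc-transitive digraphs]{The five smallest vertex-primitive $2$-arc-transitive digraphs, and the distribution of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin, Feng and Xia showed that the smallest vertex-primitive $2$-arc-transitive digraph of valency at least $2$ has $30758154560$ vertices. We construct a new infinite family of such digraphs, admitting $\PSL_3(p)$ or $\PSU_3(p)$, and determine all such digraphs with at most $616104790041104$ vertices. There are five, of which three are new. We also prove that the number of integers up to $x$ that occur as orders of such digraphs is asymptotic to $\frac43(1080x)^{1/8}/\log x$.
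\end{abstract}

\maketitle

\section{Introduction}

A \emph{digraph} $\Ga$ consists of a finite set $V(\Ga)$ with an irreflexive antisymmetric relation $\to$, and its \emph{order} is $|V(\Ga)|$. An \emph{$s$-arc} is a sequence $v_0\to v_1\to\dots\to v_s$. We call $\Ga$ \emph{$s$-arc-transitive} if $\Aut(\Ga)$ is transitive on $s$-arcs, and \emph{vertex-primitive} if $\Aut(\Ga)$ is primitive on $V(\Ga)$. In the latter case all vertices have the same number of out-neighbors, called the \emph{valency}.

Giudici, Li and Xia~\cite{GLX17} found the first vertex-primitive $2$-arc-transitive digraphs of valency at least $2$. They have one example $\Ga_p$ for each prime $p\geq7$ with $p\equiv\pm2\pmod5$, admitting $\PSL_3(p^2)$ with vertex-stabilizer $\A_6$. Yin, Feng and Xia~\cite{YFX} proved that $\Ga_7$ is the unique smallest example. The purpose of this paper is to determine what comes after it.

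The next example is not $\Ga_{13}$. For a prime $p\geq7$, put
\[
T_p=\begin{cases}
\PSL_3(p^2)&\text{if }p\equiv\pm2\pmod5,\\
\PSL_3(p)&\text{if }p\equiv1,4\pmod{15},\\
\PSU_3(p)&\text{if }p\equiv11,14\pmod{15}.
\end{cases}
\]
Let $\mathcal P$ be the set of primes $p\geq7$ modulo which $X^3-12X-4$ has a root. It contains all the primes of the first kind and, in the sense of density, one third of the others. For each $p\in\mathcal P$ we define in Subsection~\ref{sub:family} a vertex-primitive $2$-arc-transitive digraph $\Ga_p$ of valency $6$ and order $|T_p|/360$. For $p\equiv\pm2\pmod5$ it is the digraph of~\cite{GLX17}.

\begin{theorem}\label{th:main}
Up to isomorphism, there are exactly five vertex-primitive $2$-arc-transitive digraphs of valency at least $2$ and order at most $616104790041104$:
\[
\begin{array}{llr}\hline
\text{digraph}&T_p&\text{order}\\\hline
\Ga_7&\PSL_3(49)&30758154560\\
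\Ga_{61}&\PSL_3(61)&177458285420\\
\Ga_{79}&\PSL_3(79)&1404502449896\\
\Ga_{149}&\PSU_3(149)&224929781165750\\
\Ga_{13}&\PSL_3(169)&616104790041104\\\hline
\end{array}
\]
\end{theorem}

The next two theorems have no bound on the order. The first shows that the new digraphs account for almost all orders.

\begin{theorem}\label{th:count}
The number of integers $n\leq x$ that are orders of vertex-primitive $2$-arc-transitive digraphs of valency at least $2$ is
\[
\Big(\frac43+o(1)\Big)\frac{(1080x)^{1/8}}{\log x}.
\]
Only $O(x^{1/10})$ of these integers are orders of such digraphs other than the $\Ga_p$.
\end{theorem}

\begin{theorem}\label{th:rank}
Suppose that an almost simple group with socle $\PSL_3(q)$, $\PSU_3(q)$, $\PSL_4(q)$, $\PSU_4(q)$, $\PSp_4(q)$, $\G_2(q)$ or ${}^3\D_4(q)$ acts vertex-primitively and $2$-arc-transitively on a digraph $\Ga$ of valency at least $2$. Then $\Ga\cong\Ga_p$ for some $p\in\mathcal P$.
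\end{theorem}

Giudici and Xia~\cite{GX} asked whether $s$ is bounded for vertex-primitive $s$-arc-transitive digraphs other than directed cycles. For exceptional groups of Lie type, $s\leq2$ by~\cite{CGP,YC,CY}, where the existence of examples with $s=2$ is left open. Theorem~\ref{th:rank} shows that there are none for $\G_2(q)$ or ${}^3\D_4(q)$.

We follow the framework of~\cite{YFX} and use its results, some of which rest on {\sc Magma}. No further machine computation is needed. In its place we compare Sylow subgroups of two consecutive arc-stabilizers (Lemma~\ref{lm:sylow}).

The best possible form of Theorem~\ref{th:main} would say that every example smaller than the direct square of $\Ga_7$ is some $\Ga_p$. We do not prove this. For instance, our arguments do not exclude the normalizer of a split torus in $\POm_8^+(5)$, which has index about $7.3\cdot10^{14}$.

\section{Preliminaries}

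For a finite group $X$, we write $\Rad(X)$ for its solvable radical, $X\oo$ for the last term of its derived series, $\bO_r(X)$ for its largest normal $r$-subgroup, and $\bO^{r'}(X)$ for the subgroup generated by its $r$-elements. The $r$-part of an integer $n$ is $n_r$. We write $\ppd(p,e)$ for a primitive prime divisor of $p^e-1$, with the convention $\ppd(2,6)=7$. By Zsigmondy's theorem it exists for $e\geq3$, and it exceeds $e$. For groups of Lie type, $q=p^f$ with $p$ prime. The superscripts $+$ and $-$ on $\GL$, $\SL$ and $\PSL$ mean linear and unitary. Put
\[
N_0=30758154560,\qquad N_1=616104790041104.
\]

\subsection{Known restrictions}

Lemma numbers for~\cite{YFX} refer to its arXiv version.

\begin{lemma}\label{lm:known}
Let $\Ga$ be a vertex-primitive $2$-arc-transitive digraph of valency at least $2$.
\begin{enumerate}[\rm (a)]
\item $|V(\Ga)|\geq N_0$.
\item If $\Aut(\Ga)$ is not almost simple, then $|V(\Ga)|$ is a power of $|S|^{|S|-1}$ for a nonabelian simple group $S$, or a proper power of the order of such a digraph admitting a vertex-primitive $2$-arc-transitive almost simple group.
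\end{enumerate}
Suppose further that $G\leq\Aut(\Ga)$ is vertex-primitive, $2$-arc-transitive and almost simple with socle $T$.
\begin{enumerate}[\rm (a)]\setcounter{enumi}{2}
\item $T$ is not $\PSL_2(q)$, $\Sz(q)$, ${}^2\G_2(q)$, or a sporadic group other than $\Co_1$, $\Fi_{24}'$, $\mathbb B$, $\mathbb M$.
\item $T$ is none of $\PSL_3^\pm(q)$ with $q\leq47$, $\PSL_4^\pm(q)$ with $q\leq11$, $\PSL_5^\pm(q)$ with $q\leq4$, $\PSL_6^\pm(2)$, $\PSL_7^\pm(2)$, $\PSp_4(q)$ with $q\leq37$, $\PSp_6(q)$ or $\Omega_7(q)$ with $q\leq5$, $\Sp_8(2)$, $\POm_8^\pm(q)$ with $q\leq3$, $\Omega_{10}^\pm(2)$.
\item If $T=\A_n$, then a vertex-stabilizer is neither intransitive nor affine. If $T=\PSL_n(q)$, then it is not in the Aschbacher classes $\calC_3,\dots,\calC_6$.
\end{enumerate}
\end{lemma}

Parts (a) and (d) are~\cite[Theorem~1.1 and Lemma~5.4]{YFX}. Part~(b) is due to Praeger~\cite{P} and Giudici and Xia~\cite{GX}; see~\cite[\S3.1]{YFX}. Parts (c) and (e) come from~\cite{CGP}, \cite[Lemmas~4.2, 4.3 and Theorem~5.6]{GLX19}, \cite[Lemmas~3.2, 3.3]{PWY} and~\cite[Lemma~4.4]{YFX}.

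\subsection{Group factorization}

The following is read from~\cite[Lemma~2.6]{YFX} and~\cite[Proposition~4.1]{LX}.

\begin{lemma}\label{lm:fac}
Let $X=KL$ be almost simple with socle $S$, where $K$ and $L$ are core-free and have the same nonabelian composition factors, with multiplicities.
\begin{enumerate}[\rm (a)]
\item If $K$ is nonsolvable, then $K\oo\cong L\oo$, these groups are not conjugate in $X$, and $(S,K\oo)$ is $(\A_6,\A_5)$, $(\M_{12},\M_{11})$, $(\Sp_4(t),\SL_2(t^2))$ with $t\geq4$ even, or $(\POm_8^+(t),\Omega_7(t))$. In the third case $X\leq\mathrm{\Gamma Sp}_4(t)$. In the fourth, $X$ involves no triality, and $K\oo$ and $L\oo$ are reducible on different ones of the three $8$-dimensional modules.
\item If $K$ is solvable, then $S$ is some $\PSL_2(t)$ or appears below. Each prime listed divides exactly one of $|K|$ and $|L|$.
\[
\begin{array}{llll}
\A_5:3,5&\A_6:5&\PSL_2(7):7&\M_{11}:11\\
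\PSL_3(3):13&\PSL_3(4):5,7&\PSL_3(8):7,73\\
\PSU_3(8):7,19&\PSU_4(2):3,5
\end{array}
\]
If $S=\PSL_2(t)$ with $t=p^e\geq13$, then $|K|_p/|L|_p\geq t/(4e)_p$, up to interchanging $K$ and $L$.
\end{enumerate}
\end{lemma}

\subsection{The digraphs $\Ga_p$}\label{sub:family}

Let $p\geq7$ and write $T=T_p=\PSL_3^\epsilon(q)$. By~\cite[Tables~8.4 and 8.6]{BHR}, $T$ has a maximal subgroup $K\cong\A_6$, unique up to conjugacy in $\Aut(T)$, with preimage $3.\A_6$ in $\SL_3^\epsilon(q)$. Let $A$ and $B$ represent the two classes of subgroups $\A_5$ in $K$. Then $K=AB$ and $A\cap B\cong\D_{10}$.

The number $\lambda$ in the next proof is familiar from the classical generators of the Valentiner group~\cite{MBD}.

\begin{lemma}\label{lm:cubic}
The subgroups $A$ and $B$ are conjugate in $T$ if and only if $p\in\mathcal P$. This holds whenever $p\equiv\pm2\pmod 5$.
\end{lemma}

\begin{proof}
Work over $k=\overline{\mathbb F}_p$, and identify $A$ and $B$ with their unique isomorphic lifts to $\SL_3(k)$. The two irreducible representations of $\A_5$ of degree $3$ differ on elements of order $5$ and are interchanged by $\Sy_5$. Hence $A$ is self-normalizing in $\PGL_3(k)$.

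Since $\Sy_5$ induces all automorphisms of $\D_{10}$, some isomorphism $A\to B$ is the identity on $A\cap B$. It preserves characters, so it is induced by a matrix $g$ centralizing $A\cap B$. The group $A\cap B$ has constituents $V_1,V_2$ of dimensions $1,2$. We may thus take $g$ to be a scalar $\lambda$ on $V_1$ and the identity on $V_2$. The elements of $\PGL_3(k)$ conjugating $A$ to $B$ form the coset $Ag$.

In a suitable basis, $g=\mathrm{diag}(\lambda,1,1)$, and $A$ and $B$ preserve the symmetric bilinear forms with Gram matrices $F_1=I$ and $F_2=\mathrm{diag}(\lambda^{-2},1,1)$. The $6$-dimensional space of symmetric forms is irreducible for $3.\A_6$: its $A$-constituents have dimensions $1$ and $5$, while determinants show that its $3.\A_6$-constituents have dimension divisible by $3$. As $K=BA$, the function
\[
h\mapsto\tr(F_1^{-1}F_2^{\,h})\,\tr(F_2^{-1}F_1^{\,h^{-1}})
\]
is constant on $3.\A_6$, where $h$ acts on forms. Its value at $1$ is $(2+\lambda^{-2})(2+\lambda^2)$. Its average is $3\cdot3/6$, by Schur orthogonality. Therefore $\lambda+\lambda^{-1}=\pm1/2$, that is, $\lambda=(\pm1\pm\sqrt{-15})/4$.

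Let $C_m$ be the group of $m$-th roots of unity in $k$, and let $\eta$ be the Legendre symbol $(-15/p)$. Then $\lambda\in C_{p-\eta}\setminus C_{p+\eta}$. If $p\equiv\pm1\pmod5$, then $p-\eta=q-\epsilon$. Otherwise $p-\eta$ divides $q-\epsilon$ and is prime to $3$. In both cases $g\in\GL_3^\epsilon(q)$. Its image lies in $T$ if and only if $\lambda$ is a cube in $C_{q-\epsilon}$, or equivalently in $C_{p-\eta}$. This is automatic for $p\equiv\pm2\pmod5$.

Since $-1$ is a cube, we may assume $\lambda+\lambda^{-1}=1/2$. The roots of $X^3-12X-4$ are then $2(\mu+\mu^{-1})$ with $\mu^3=\lambda$. Such a root lies in $\mathbb F_p$ if and only if $\mu\in C_{p-1}\cup C_{p+1}$, that is, $\mu\in C_{p-\eta}$.
\end{proof}

For $p\in\mathcal P$, let $T$ act on the cosets of $K$, let $v$ be the coset $K$, and let $\Ga_p$ have arc set $(v,v^g)^T$. Put $u=v^{g^{-1}}$ and $w=v^g$. By maximality, $T_{uv}=A$ and $T_{vw}=B$. These are not conjugate in $K$, so $u\notin w^K$ and the relation is antisymmetric. Since $K=AB$, the group $T_{uv}$ is transitive on the six out-neighbors of $v$. Thus $\Ga_p$ is a vertex-primitive $2$-arc-transitive digraph.

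\begin{lemma}\label{lm:unique}
Suppose that $T=T_p$ is vertex- and arc-transitive on a digraph $\Ga$ with a $2$-arc $(u,v,w)$ such that $T_v\cong\A_6$, and $T_{uv}$ and $T_{vw}$ are nonconjugate subgroups $\A_5$ of $T_v$. Then $p\in\mathcal P$ and $\Ga\cong\Ga_p$.
\end{lemma}

\begin{proof}
We may assume $T_v=K$. After possibly reversing $\Ga$, we may choose $u$ and $w$ so that $T_{uv}=A$ and $T_{vw}=B$. An element of $T$ taking $(u,v)$ to $(v,w)$ lies in $Ag$. So $p\in\mathcal P$ and $w=v^g$.

It remains to show that $\Ga_p$ is isomorphic to its reverse. Let $\sigma$ be the inverse-transpose map with respect to $F_1$. It centralizes $A$ and inverts $g$. It normalizes $T$, since the $A$-invariant bilinear and Hermitian forms are unique up to scalars. It interchanges $K=\langle A,A^g\rangle$ and $K^{g^{-1}}$, and so reverses the arcs of $\Ga_p$.
\end{proof}

\section{Strategy of the proof}

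\subsection{Reduction to almost simple groups}

In view of Lemma~\ref{lm:known}(b), we assume the following until the end of Section~\ref{sec:classical}.

\begin{hypothesis}\label{hy}
The almost simple group $G$, with socle $T$, is vertex-primitive and $2$-arc-transitive on a digraph $\Ga$ of valency $d\geq2$. For a fixed $2$-arc $(u,v,w)$, put $H=G_v$, $A=G_{uv}$ and $B=G_{vw}$.
\end{hypothesis}

By~\cite[Lemma~2.2 and Corollary~2.11]{GX}, $H=AB$ and $T$ is arc-transitive. Choose $g\in T$ with $(u,v)^g=(v,w)$. Then $A^g=B$, $G=\langle H,g\rangle=TA=TB$, and $H=A^xB^y$ for all $x,y\in H$. No element of $G$ interchanges $v$ and $w$. Moreover, $d$ divides $|A|$, and for $T\leq G^*\unlhd G$,
\begin{equation}\label{eq:order}
|H\cap G^*|\ \text{ divides }\ |A\cap G^*|^2\,|G:G^*|.
\end{equation}
In particular $|H|$ divides $|A|^2$. Reversing all arcs interchanges the roles of $A$ and $B$.

\subsection{Two lemmas}

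Part~(b) of the first lemma extends~\cite[Lemma~2.14]{GLX19}.

\begin{lemma}\label{lm:fix}
Let $G$ act on a set containing a point $\xi$ fixed by $A$.
\begin{enumerate}[\rm (a)]
\item If $B$ fixes $\zeta$, then the pairs $(\xi,\zeta^h)$ with $h\in H$ form one $A$-orbit.
\item If $\xi^g\in\xi^H$, then $G$ fixes $\xi$. In particular, if $D\unlhd A$ and $D^g$ is $H$-conjugate to $D$, then $D=1$.
\item If $H$ induces $\Sy_k$ on a set of size $k$, then $A$ or $B$ is transitive on it.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds as $H=BA$. If $\xi^g=\xi^h$ with $h\in H$, then this point is fixed by $A^hB=H$. So it equals $\xi$, and is fixed by $\langle H,g\rangle$. For (c), if $A$ and $B$ fixed proper nonempty subsets $I$ and $J$, then $|I\cap J^h|$ would be independent of $h\in\Sy_k$.
\end{proof}

\begin{lemma}\label{lm:sylow}
Let $P\neq1$, $P_A$ and $P_B=P_A^g$ be Sylow $r$-subgroups of $H$, $A$ and $B$.
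\begin{enumerate}[\rm (a)]
\item No proper subgroup of $P$ contains $H$-conjugates of both $P_A$ and $P_B$. Hence $r\nmid d$ if $P_A$ and $P_B$ are $H$-conjugate, for instance if $P$ is cyclic.
\item If $r\nmid d$, then $P$ may be chosen in $A\cap B$, and $\Nor_G(P)$ is transitive on the vertices, arcs and $2$-arcs of the subdigraph induced on the set $\Fix(P)$ of fixed vertices. If also $P\leq T$, then $g$ may be chosen in $\Nor_T(P)$.
\item If $P$ is abelian, then $\Nor_G(P)\nleq H$. In particular $P$ is not normal in $H$.
\item Suppose that $P\leq T$ is abelian and all orbitals of $\Nor_T(P)$ on $\Fix(P)$ are self-paired. Then there are nontrivial $T$-conjugate subgroups $Y_1,Y_2\leq P$ with $\Cen_T(Y_i)\nleq H$ such that no proper subgroup of $P$ contains $H$-conjugates of both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x,y\in H$ we have $|P_A^xP_B^y|\geq|A|_r|B|_r/|A^x\cap B^y|_r=|P|$.

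(b) Since $|H:A\cap B|=d^2$, we may take $P\leq A\cap B$. Then $P$ is a Sylow subgroup of the stabilizers of a vertex, an arc and a $2$-arc, and the Frattini argument applies.

(c) Suppose $\Nor_G(P)\leq H$. Then $P$ is a Sylow subgroup of $G$. By Burnside's fusion theorem, $P_A$ and $P_B$ are $H$-conjugate. By (a) and (b), some element of $\Nor_G(P)$ moves $v$, a contradiction.

(d) By (b), $r$ divides $d$. A Sylow $r$-subgroup of $G_u$ containing $P_A$ therefore does not lie in $H$, and it centralizes $P_A$. The same holds for $G_w$ and $P_B$. Take for $Y_1$ and $Y_2$ conjugates of $P_A$ and $P_B$ under $H$ that lie in $P$, and apply (a).
\end{proof}

We shall use (d) in the following setting. The group $H$ normalizes a subsystem subgroup with root system $\Psi$, and $P$ is a Sylow subgroup of a maximal torus of type $(q\pm1)^\ell$. No root is trivial on $P$, and subgroups of $P$ have connected centralizers in the algebraic group. Then $\Nor_T(P)$ acts on $\Fix(P)$ as the Weyl group acts on the images of $\Psi$. Each $Y_i$ lies in the kernel of a root outside $\Psi$, because its centralizer is generated by the torus and root subgroups.

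\subsection{Normal subgroups of $H$}

The next lemma is a variant of~\cite[Lemma~3.3]{YFX}, and the one after it is close to a lemma of~\cite{YC}.

\begin{lemma}\label{lm:top}
Suppose that $H/\Rad(H)$ is almost simple with socle $S$. Then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $S$ is a composition factor of $A$ and $B$, and $H\oo$ is not quasisimple;
\item the images of $A$ and $B$ in $H/\Rad(H)$ are as in Lemma~$\ref{lm:fac}${\rm(a)};
\item they are as in Lemma~$\ref{lm:fac}${\rm(b)}, $\Rad(H)\neq1$, and each prime listed there for $S$ divides $|\Rad(H)|$. If $S=\PSL_2(t)$ with $t=p^e\geq13$, then $t\leq(4e|\Rad(H)|)_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S$ is a composition factor of $A$ and $H\oo$ is quasisimple, then $A\oo=H\oo=B\oo$, contrary to Lemma~\ref{lm:fix}(b). If $S$ is not a composition factor of $A$, apply Lemma~\ref{lm:fac} and use $|A|=|B|$. That $\Rad(H)\neq1$ in (c) is~\cite[Lemma~3.3(a)]{YFX}.
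\end{proof}

\begin{lemma}\label{lm:component}
Let $L\unlhd H$ be quasisimple, and let $r$ be a prime dividing $|L|$ but not $|\Z(L)||H:L|$. Then the images of $A$ and $B$ in $H/\Cen_H(L)$ are core-free and have order divisible by $r$.
\end{lemma}

\begin{proof}
The group $\bO^{r'}(A)$ is a noncentral subgroup of $L$. If $A$ induces all inner automorphisms of $L$, then $\bO^{r'}(A)=L$. So $L^g=\bO^{r'}(B)=L$, contrary to Lemma~\ref{lm:fix}(b).
\end{proof}

\begin{lemma}\label{lm:head}
Let $Q\leq H\oo$ be a normal $r$-subgroup of $H$ such that $H\oo/Q$ is quasisimple and acts irreducibly on $U=Q/\Phi(Q)$. Suppose that Lemma~$\ref{lm:top}${\rm(a)} holds. Then $H\oo/\Phi(Q)$ splits over $U$, and $H\oo/Q$ has a subgroup whose index is a power of $r$ and is at least $|U|/|H:H\oo|_r$.
\end{lemma}

\begin{proof}
We have $H\oo=QA\oo=QB\oo$. If $A\cap Q\nleq\Phi(Q)$, then $Q\leq A$ by irreducibility. This gives $A\oo=H\oo=B\oo$, which is impossible. The same applies to $B$.

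Now work modulo $\Phi(Q)$. Both $A\cap H\oo=A\oo$ and $B\cap H\oo=B\oo$ are complements to $U$. On the cosets of $A$, the orbits of $H\oo$ have length $|U|$. Since $B$ is transitive, the orbits of $B\oo$ have a common length $i$, and their number divides $|B:B\oo|$, which divides $|H:H\oo|$. So $|U|/i$ is an integer dividing $|H:H\oo|$.
\end{proof}

We apply this lemma with Guralnick's list~\cite{Gur} of subgroups of prime-power index in simple groups. Among the simple groups to which we apply it, proper such subgroups occur only in $\A_n$ (index $n$), $\PSU_4(2)$ (index $27$) and $\PSL_3(2)$.

\subsection{Parabolic subgroups and tori}

The next lemma was proved for exceptional groups in~\cite{YC,CY}, and under an order bound in~\cite{YFX}, with the help of computations in Weyl groups.

\begin{lemma}\label{lm:parabolic}
If $T$ is of Lie type, then $T_v$ is not parabolic.
\end{lemma}

\begin{proof}
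Otherwise the vertices are the residues of some type $J$ in the building of $T$. Let $(W,I)$ be its Coxeter system. As $H$ is maximal, $G$ permutes the types in $I\setminus J$ transitively. All arcs have the same Weyl distance $W_JzW_J$, where $z\neq1$ has minimal length. Hence $z$ is invariant under the type permutations induced by $G$. Its left and right descents lie outside $J$, so every $s\in I\setminus J$ is both a left and a right descent.

We may take $(u,v,w)=(z^{-1}W_J,W_J,zW_J)$ in the standard apartment. The simple root $\alpha$ of such an $s$, viewed as a half-apartment, contains $W_J$, while $-\alpha$ contains $z^{\pm1}W_J$. Let $x\neq1$ lie in the root group of $\alpha$, so that $x$ fixes $v$. Then $(-\alpha)\cup(-\alpha)^x$ is an apartment in which $w^x$ is the mirror image of $w$. A shortest gallery from $u$ to $w^x$ in this apartment crosses the wall, and folding it gives a shorter gallery from $u$ to $w$. So the $2$-arcs $(u,v,w)$ and $(u,v,w^x)$ lie in different $G$-orbits.
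\end{proof}

\begin{lemma}\label{lm:torus}
Let $T$ be of Lie type and $G^*=G\cap\mathrm{Inndiag}(T)$. Suppose that $H$ normalizes a maximal torus meeting $G^*$ in $M$, and that $(H\cap G^*)/M$ is the full Weyl group $W$ of the algebraic group. Then $A\cap M$ is isomorphic to a subgroup of $W$ normalized by $B$. The same holds with $A$ and $B$ interchanged.
\end{lemma}

\begin{proof}
The group $D=M\cap M^{g^{-1}}$ is normal in $A$, and $D^g\leq M$. Conjugate subsets of a maximal torus are conjugate under $W$, so $D=1$ by Lemma~\ref{lm:fix}(b). Thus the normal subgroup $(A\cap M)^g$ of $B$ meets $M$ trivially.
\end{proof}

\section{Non-classical groups}

\subsection{Alternating groups}

\begin{lemma}\label{lm:alt}
If $T=\A_n$, then $H$ is primitive on the $n$ points and $|V(\Ga)|>N_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:known}, $n>9$ and $H$ is transitive. Suppose that the vertices are partitions into $k$ blocks of size $m$. By Lemma~\ref{lm:fix}(c) we may assume that $A$ is transitive on the blocks of $v$. Let $\xi$ be the common refinement of $u$ and $v$, and let $a$ be the largest size of its parts. Every block of $v$ contains a part of size $a$, so $a<m$.

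Suppose $a\geq2$. By Lemma~\ref{lm:fix}(a), the number of common parts of size $a$ of $\xi$ and $\xi^{gh}$ is independent of $h\in H$. Choose $h$ for which there is such a part $C$. Take distinct $x,x'\in C$, and $y\notin C$ in the same block of $v$. Replacing $h$ by $h(x\,x')(x\,y)$ destroys the common part $C$ and creates no new one, a contradiction.

So $a=1$. Then $A$ acts faithfully on the $m$-regular bipartite graph whose vertices are the blocks of $u$ and $v$ and whose edges are the points. The components give a common coarsening of $u$ and $v$, which is $H$-conjugate to its image under $g$. So the graph is connected, by Lemma~\ref{lm:fix}(b). Since $A\leq\Sy_k\times\Sy_k$, the number $(m!)^k$ divides $2(k!)^3$, and $2$-parts give $m\leq3$. If $m=2$, the graph is a cycle, so $|A|\leq2k$ and $2^{k-1}k!\leq4k^2$. If $m=3$, edge-stabilizers are $2$-groups, so $|A|_3\leq3k_3$ and $3^k\leq9k$. In both cases $k\leq3$, contrary to $n>9$.

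Thus $H$ is primitive. If $n\geq25$, then $|H|<2^n$ by~\cite{Mar}, and $|V(\Ga)|>25!/2^{26}>N_1$. If $n\leq24$, then $H$ is almost simple, as it is not affine. By Lemma~\ref{lm:top} its socle is $\A_6$ or $\M_{12}$, and $n\leq15$. Then $|V(\Ga)|\leq15!/720<N_0$, which is impossible.
\end{proof}

\subsection{Sporadic simple groups}

Subgroup structure is taken from~\cite{Atlas,Cur,W}.

\begin{lemma}\label{lm:sporadic}
If $T$ is sporadic, then $|V(\Ga)|>N_1$.
\end{lemma}

\begin{proof}
Suppose $N_0\leq|V(\Ga)|\leq N_1$. Then $T\neq\mathbb M$, and $T_v$ is in the following table.
\[
\begin{array}{lll}\hline
\text{(a)}&\Co_1&\A_9\times\Sy_3\\
&\Fi_{24}'&\Omega_{10}^-(2),\ 2^2.\PSU_6(2){:}\Sy_3,\ \mathrm{He}{:}2,\ (\A_4\times\Omega_8^+(2){:}3){:}2\\
\text{(b)}&\Co_1&(\A_5\times\J_2){:}2,\ (\A_6\times\PSU_3(3)){:}2,\ (\PSL_2(7)\times\A_7){:}2\\
\text{(c)}&\Co_1&3^{1+4}{:}\Sp_4(3){:}2,\ 5^{1+2}{:}\GL_2(5),\ 5^3{:}(4\times\A_5).2\\
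&\Fi_{24}'&3^7.\Omega_7(3),\ 3^{1+10}{:}\PSU_5(2){:}2,\ 2^{11}.\M_{24},\ 2^{1+12}.3\PSU_4(3).2\\
&\mathbb B&2^{1+22}.\Co_2\\
\text{(d)}&\Fi_{24}'&3^2.3^4.3^8.(\A_5\times2\A_4).2\\
\text{(e)}&\Fi_{24}'&3^3.[3^{10}].\GL_3(3)\\
\text{(f)}&\Co_1&(\D_{10}\times(\A_5\times\A_5).2).2\\
\text{(g)}&\Co_1&3^{3+4}{:}2(\Sy_4\times\Sy_4)\\\hline
\end{array}
\]

Lemma~\ref{lm:top} excludes (a); the last group there induces triality.

In (b), apply Lemma~\ref{lm:component} with $(L,r)=(\J_2,7)$, $(\PSU_3(3),7)$ or $(\A_7,5)$. A core-free subgroup of $\Aut(L)$ of order divisible by $r$ has order not divisible by $5$, $9$ or $7$, respectively. Two such subgroups cannot give a factorization.

In (c), Lemma~\ref{lm:top}(a) holds. Lemma~\ref{lm:head} requires a subgroup of index at least $81$, $25$ or $125$ in the first three cases, and a proper subgroup in the others, the index being a prime power. There is no such subgroup.

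In (d), let $P$ be a Sylow $5$-subgroup of $H$, of order $5$. Its normalizer in $\Fi_{24}$ is $5{:}4\times\Sy_9$, and the normalizer of $T_v$ is $3^2.3^4.3^8.(\Sy_5\times2\Sy_4)$. Nontrivial irreducible $\mathbb F_3P$-modules have dimension $4$, and $|\Sy_9|_3=3^4$. So the centralizer of $P$ in $\bO_3(H)$ has order $3^2$. Hence $\Sy_9$ is transitive on $\Fix(P)$, with stabilizer $3^2{:}2\Sy_4=\mathrm{AGL}_2(3)$. Thus $\A_9$ acts primitively on the $840$ points of $\Fix(P)$. The subdigraph in Lemma~\ref{lm:sylow}(b) has valency at least $2$, since a point-stabilizer fixes no second point. This contradicts Lemma~\ref{lm:known}(a).

In (e), let $P\leq A\cap B$ have order $13$ and choose $g\in\Nor_T(P)$. By Lemma~\ref{lm:top}, both $T_{uv}$ and $T_{vw}$ cover $T_v/\Rad(T_v)=\PSL_3(3)$. So $g$ acts on $P$ as some automorphism of $\PSL_3(3)$ does, with order dividing $6$. As $\Cen_T(P)=P\times3^2{:}2$, it follows that $g$ lies in the subgroup $N=13{:}6\times3^2{:}2$ of $\G_2(3)\times3^2{:}2$. Here the involutions of $3^2{:}2$ invert $3^2$.

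Now $P$ centralizes an element of order $3$ in $\bO_3(H)$, because $3^{13}\not\equiv1\pmod{13}$. It also centralizes an involution $t\in T_v$. So $T_v$ contains a subgroup $\Sy_3$ of $3^2{:}2$. Moreover $T_v$ contains an element $xc$ with $x\in13{:}6$ of order $3$ and $c\in3^2$. Taking the commutator with $t$ shows that $c\in T_v$. Thus $13{:}3\times\Sy_3\leq T_v$. Every coset of this subgroup in $N$ contains an involution. Hence some involution interchanges $v$ and $w$, a contradiction.

In (f), the two factors of $E=\A_5\times\A_5$ are interchanged by $H$, and we may assume by $A$. Put $Z=\bO_5(H)$. Since $75$ divides $|A|$, the group $A\cap(Z\times E)$ projects onto both factors. As $E\nleq A$ by Lemma~\ref{lm:fix}(b), its image in $E$ is diagonal. So $\bO_5(A)=Z$ and $\bO_5(B)=Z^g$. Now $Z^g\leq H$ centralizes $Z$, whence $Z\leq\Nor_G(Z^g)=G_w$. Thus $Z\unlhd B$ and $Z=Z^g$, a contradiction.

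In (g), write $H=Q{:}K$ with $Q=\bO_3(H)$. The group $K=\GL_2(3)\circ\GL_2(3)$ acts on $U=Q/\Phi(Q)=\mathbb F_3^2\otimes\mathbb F_3^2$, preserving the determinant form up to sign. Its orbits on nonzero vectors are the singular and the nonsingular vectors. Let $K_A$ and $K_B$ be the images of $A$ and $B$ in $K$. Their orders are divisible by $16$.

Both contain the central involution $z$. Indeed, if $z\notin K_A$, then $K_A$ meets $\Q_8\circ\Q_8$ in a diagonal four-group and covers a Sylow $2$-subgroup of $\Sy_3\times\Sy_3$. But a transposition in just one factor normalizes no such four-group.

The stabilizers in $K$ of a singular $1$-space, a nonsingular $1$-space and an anisotropic $2$-space are, respectively, a Sylow $3$-normalizer of order $72$, a group $2\times\Sy_4$, and a $2$-group. Suppose $Q\leq A$. Then $Q^g\neq Q$ maps to a nontrivial normal $3$-subgroup of $K_B$, of order $3$ since $16\nmid72$. So $Q\cap Q^g$ has index $3$ in $Q$, and $K_B$ fixes a hyperplane, hence a $1$-space. This forces $K_B=2\times\Sy_4$, which has no normal subgroup of order $3$. Thus the images $U_A$ and $U_B$ of $A\cap Q$ and $B\cap Q$ are proper subspaces of $U$.

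After conjugating $A$ and $B$ in $H$, both contain $z$. Modulo $\Phi(Q)$ they are then $U_A{:}K_A$ and $U_B{:}K_B$. So $U_A^\perp\cap(U_B^\perp)^k=0$ for all $k\in K$. We may therefore assume that $U_A^\perp$ is totally singular and $U_B^\perp$ is anisotropic. Then $K_B$ is $2\times\Sy_4$ or a $2$-group, and $K_A\leq3{:}(\GL_2(3)\times2)$. Since $A\cong B$, we have $K_A/\bO_3(K_A)\cong K_B$, and this group contains no $\SL_2(3)$. So the image of $K_A$ in $\GL_2(3)\times2$ is a $2$-group, and so is $K_B$. Then $9$ does not divide $|K_A||K_B|$, contradicting $K=K_AK_B$.
\end{proof}

\subsection{Exceptional groups of Lie type}

\begin{lemma}\label{lm:G2}
The group $T$ is not $\G_2(q)$ or ${}^3\D_4(q)$.
\end{lemma}

\begin{proof}
We go through the non-parabolic subgroups of index at least $N_0$ in~\cite[Tables~8.30, 8.41, 8.42, 8.51]{BHR}.

Suppose that $H\oo$ is quasisimple. No such subgroup satisfies Lemma~\ref{lm:top}(b). The only candidates for Lemma~\ref{lm:top}(c) have $T={}^3\D_4(q)$ and $S=\PSL_3(4)$ or $\PSL_3^\pm(8)$. There $|\Rad(H)|$ is prime to $5$ or $7$, respectively, so they are excluded.

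The torus normalizers have a normal abelian Sylow $r$-subgroup, contrary to Lemma~\ref{lm:sylow}(c). Here $r=\ppd(p,ef)$ when the torus order is a power of the $e$-th cyclotomic polynomial at $q$. The only one with $ef<3$ is $8^2.\D_{12}<\G_2(9)$, which has index below $N_0$. The subgroup $2^3.\PSL_3(2)$ of $\G_2(p)$ is nonsplit, contrary to Lemmas~\ref{lm:top} and~\ref{lm:head}.

For type $\SL_2(q^3)\circ\SL_2(q)$ in ${}^3\D_4(q)$, apply Lemma~\ref{lm:component} with $L=\SL_2(q^3)$ and $r=\ppd(p,6f)$. Both factors lie in conjugates of a Sylow $r$-normalizer, which is impossible.

There remains type $\SL_2(q)\circ\SL_2(q)$ in $\G_2(q)$, with $q\geq23$. Choose a prime $r\geq5$ dividing $q^2-1$ but not $f$. For $f\geq2$ take $\ppd(p,2f)$; for $f=1$, recall that $q^2-1$ is a $\{2,3\}$-number only when $q\leq17$. The Weyl group induces $\Sy_3$ on the three images of $\Psi$, so Lemma~\ref{lm:sylow}(d) applies. Each $Y_i$ lies in the kernel of a root outside $\Psi$. As $r\geq5$, it lies in the kernel of no other pair of roots, so the two roots have the same length. But the Weyl group of $\Psi$ is transitive on the pairs of roots of each length outside $\Psi$, a contradiction.
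\end{proof}

\begin{lemma}\label{lm:exceptional}
If $T$ is exceptional of Lie type, then $|V(\Ga)|>N_1$.
\end{lemma}

\begin{proof}
Suppose $N_0\leq|V(\Ga)|\leq N_1$. By Lemmas~\ref{lm:known} and~\ref{lm:G2}, there are three cases.

\underline{$T=\F_4(q)$ with $q\geq3$, or $\E_6^\pm(q)$, $\E_7(q)$, $\E_8(q)$}. Here $|T|^{2/3}>N_1$, so $T_v$ is \emph{large}, meaning $|T_v|^3\geq|T|$. By~\cite{AB,Atlas}, each non-parabolic candidate of index at most $N_1$ has $H\oo$ quasisimple. Its simple quotient is one of $\Omega_9(q)$, $\Sp_8(q)$, ${}^3\D_4(q)$, $\PSp_6(3)$, $\F_4(q)$, $\Omega_{10}^\pm(2)$, $\PSL_6^\pm(2)$, $\Fi_{22}$, $\Omega_7(3)$, or $\POm_8^+(q)$ with triality induced. All contradict Lemma~\ref{lm:top}.

\underline{$T={}^2\F_4(q)'$}. By~\cite{Mal}, $q=8$ and $T_v$ is $\Sp_4(8){:}2$ or $\Sz(8)\wr2$. The first is not contained in $\mathrm{\Gamma Sp}_4(8)$, contrary to Lemma~\ref{lm:top}.

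For the second, take $P=13^2$. Then $\Nor_T(P)/P$ has order $96$ and induces $\Sy_3$ on the three points of $\Fix(P)$. Six subgroups of order $13$ in $P$ have centralizer $13\times\Sz(8)$, and the others have centralizer $P$. Two of the six lie in the factors of $H\oo$, and their centralizers lie in $H$. The other four are $H$-conjugate. This contradicts Lemma~\ref{lm:sylow}(d).

\underline{$T=\F_4(2)$}. By~\cite{NW}, $T_v$ is $7^2{:}(3\times\SL_2(3))$, $(\PSL_3(2)\times\PSL_3(2)){:}2$ or $3.(3^2{:}\Q_8\times3^2{:}\Q_8).\Sy_3$. Lemma~\ref{lm:sylow}(c) excludes the first.

For the second, take $P=7^2$. Then $\Nor_T(P)$ induces $\A_4$ on the four points of $\Fix(P)$. It has two orbits of length $4$ on the subgroups of order $7$, each splitting as $1+3$ under $\Nor_{T_v}(P)$. The two fixed subgroups have centralizer $7\times\PSL_3(2)\leq H$. Again Lemma~\ref{lm:sylow}(d) is contradicted.

In the third case, $T_v$ has a normal subgroup $K=K_1\circ K_2$ of index $6$, where $K_1$ and $K_2$ are long and short root subgroups $\SU_3(2)$. Put $Q=\bO_3(K)=3^{1+4}$ and $Z=\Z(Q)$. No root involution inverts $Z$, since otherwise $Z$ would lie in a root $\SL_2(2)$ and be centralized by $\Sp_6(2)$. So the long and short root involutions of $H$ are the involutions of $K_1$ and $K_2$, respectively. The nontrivial subgroups of $K_i$ generated by involutions are $2$, $\Sy_3$ and $3^{1+2}{:}2$, with one class of each. Lemma~\ref{lm:fix}(b), applied to the subgroup generated by the root involutions of $A$, shows that $A\cap K_i$ has odd order.

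Since $4$ divides $|A\cap K|$, some $x\in A\cap K$ has order $4$ in both factors of $K/Q=\Q_8\times\Q_8$. No $3$-element outside $Q$ centralizes $xQ$, so $\bO_3(A)\leq Q$. Also $x$ has no eigenvector on $Q/Z$, as $x^2$ acts as $-1$. The same holds for $B$. Thus $Z$ is the only possible normal subgroup of order $3$ in $A$ or $B$, and $Z^g\neq Z$ gives $A\cap Z=B\cap Z=1$.

As $|H|_3=3^6$, it follows that $A\cap Q$ and $B\cap Q$ have order $9$ and $|A|_3=27$. So $A\cap B^h$ is a $3'$-group for all $h\in H$. But $A$ and $B$ both meet $Q\setminus(K_1\cup K_2)$, which is a single $H$-class, a contradiction.
\end{proof}

\section{Classical groups}\label{sec:classical}

Let $T$ be classical, with natural module $V$ of dimension $n$. Types of subgroups are as in~\cite{BHR}. We may replace $H$ by its image under an automorphism of $T$. We may also regard $\PSL_4^\pm(q)$ as $\POm_6^\pm(q)$, and $\PSp_4(q)$ with $q$ odd as $\Omega_5(q)$.

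\subsection{Subspace stabilizers}

\begin{lemma}\label{lm:C1}
The group $H$ is not a $\calC_1$-subgroup, either for $V$ or for the orthogonal modules just mentioned. It is not of type $\GO_n^\pm(q)$ in $\Sp_n(q)$.
\end{lemma}

\begin{proof}
In the last case all orbitals are self-paired~\cite{Ing}. Parabolic subgroups are excluded by Lemma~\ref{lm:parabolic}.

Let $v$ and $w$ be nonsingular $1$-spaces of an orthogonal space. By Witt's lemma an isometry interchanges them. The space $(v+w)^\perp$ contains a nondegenerate plane, and we can use an isometry of this plane to obtain an interchange in $\Omega(V)$. This is impossible.

Next let $v=U$ be nondegenerate with $\dim U>n/2$, and $\dim U^\perp\geq2$ in the orthogonal case. Then $X=U\cap U^{g^{-1}}$ is nonzero and $A$-invariant, and $X^g\leq U$. By Witt's lemma an isometry of $U$ takes $X$ to $X^g$. Combined with a suitable isometry of $U^\perp$, it gives an element of $T_v$, contrary to Lemma~\ref{lm:fix}(b).

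For $v=\{U,U'\}$ with $V=U\oplus U'$ and $\dim U>n/2$ in the linear case, use the pair $\{X,X'\}$ with $X'=U'+U'^{g^{-1}}$. Its $\GL(U)$-orbit is determined by the dimensions of $X$, $X'$ and $X\cap X'$, so the same argument applies.

Finally, for type $\GO_m^+(q)\perp\GO_m^-(q)$ take $r=\ppd(p,mf)$. A Sylow $r$-subgroup $P$ of $H$ is cyclic and $[V,P]$ is one of the summands, contrary to Lemma~\ref{lm:sylow}(c).
\end{proof}

In particular, this excludes types $\Sp_2(q)\wr\Sy_2$, $\Sp_2(q^2)$ and $\GL_2^\pm(q)$ in $\PSp_4(q)$; types $\GL_2^\pm(q)\wr\Sy_2$, $\GL_2(q^2)$ and $\Sp_4(q)$ in $\PSL_4^\pm(q)$; and the triality images of $\calC_1$-subgroups of $\POm_8^+(q)$.

\emph{For the rest of this section, assume that $|V(\Ga)|\leq N_1$ or that $T$ is $\PSL_3^\pm(q)$, $\PSL_4^\pm(q)$ or $\PSp_4(q)$.} If $n\geq13$, then $|T|^{2/3}>N_1$, so $T_v$ is large. The candidates for $H$ are therefore read from~\cite[Chapter~8]{BHR} for $n\leq12$ and from~\cite{AB} for $n\geq13$. We omit those excluded by Lemmas~\ref{lm:known} and~\ref{lm:C1}.

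\subsection{The quasisimple case}

\begin{lemma}\label{lm:quasi}
If $H\oo$ is quasisimple, then $\Ga\cong\Ga_p$ for some $p\in\mathcal P$.
\end{lemma}

\begin{proof}
The candidates for Lemma~\ref{lm:top}(c) are as follows.
\begin{itemize}
\item $S=\PSL_2(t)$ with $t=p^e\geq27$, and $H$ is a field extension subgroup or has type $\GO_3(q)$ or $\GO_4^-(q)$. Here $|\Rad(H)|_p\leq2$.
\item $S=\PSU_3(8)$ or $\PSU_4(2)\cong\PSp_4(3)$, and $H\in\calC_5\cup\calC_8$. Here $|\Rad(H)|$ is $1$ or a prime.
\item $S=\A_6$ or $\PSU_4(2)$ with $H\in\calC_4$, or $S=\PSL_3(4)$ with $T=\Omega_8^+(4)$. Here $\Rad(H)$ is a $\{2,3\}$-group.
\end{itemize}
None meets the conditions on $|\Rad(H)|$. So Lemma~\ref{lm:top}(b) holds. Recall that $A\oo$ and $B\oo$ are conjugate in $T$. There are six possibilities.

\emph{$S=\Sp_4(t)'$ with $t$ even, as a subfield or field extension subgroup of a symplectic group.} One of $A\oo$, $B\oo$ is $\Omega_4^-(t)$ and the other is $\Sp_2(t^2)$. Their composition factors on $V\otimes\overline{\mathbb F}_2$ have dimensions $4$ and $2$, respectively, a contradiction.

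\emph{$T=\POm_8^+(q)$, and $S$ is a subfield subgroup or is $\Omega_8^+(2)$ with $q=p$.} Each of $A\oo$ and $B\oo$ is reducible on exactly one of the three $8$-dimensional modules of $T$, and these modules differ, a contradiction.

\emph{$T=\PSp_8(3)$, and $H$ has type $\Sp_2(3)\otimes\GO_4^-(3)$.} The groups $A\oo\cong B\oo\cong\A_5$ are absolutely irreducible on the second factor. So $g$ normalizes the matrix algebra of that factor, and $g\in H$, a contradiction.

\emph{$T=\PSp_4(p)$ and $S=\A_6$.} The two classes of $\A_5$ contain different classes of elements of order $3$. These have Brauer character values $-2$ and $1$ on $V$, a contradiction.

\emph{$T=\PSL_6(3)$ and $S=\M_{12}$.} The orbits of $S$ on $1$-spaces have lengths $12$, $132$ and $220$. So exactly one class of subgroups $\M_{11}$ fixes a $1$-space, a contradiction.

\emph{$T=T_p$ and $T_v=\A_6$.} Then $\Ga\cong\Ga_p$ by Lemma~\ref{lm:unique}.
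\end{proof}

\subsection{The remaining subgroups}

Suppose that $H\oo$ is not quasisimple. Comparing indices with $N_0$ and $N_1$ leaves the following types, all with $n\leq12$.
\begin{enumerate}[\rm (i)]
\item $\GU_1(q^n)$; the torus normalizers in $\Sp_4(2^f)$; the normalizers of the tori $5^4$ and $17^2$ in $\Omega_8^+(4)$.
\item $\GL_1^\pm(q)\wr\Sy_n$, where $n\leq4$ or $T$ is $\PSL_5^\pm(5)$, $\PSU_5(7)$, $\PSU_6(3)$, $\PSU_6(4)$, $\PSU_8(2)$ or $\PSU_9(2)$.
\item $\GO_2^+(4)\wr\Sy_4$, $\GO_2^-(5)\wr\Sy_4$, $\GO_2^-(2)\wr\Sy_6$.
\item $\GO_1(p)\wr\Sy_n$ with $n\geq5$; the $\calC_6$-subgroup of $\PSp_8(3)$.
\item $T_v=3^2{:}\Q_8$ or $3^2{:}\SL_2(3)$ in $\PSU_3(q)$; $T_v=2^{3+6}{:}\PSL_3(2)$ in $\POm_8^+(5)$.
\item The types in Table~\ref{tb:C2}.
\item $\GL_2^\pm(3)\wr\Sy_3$, $\Sp_2(17)\wr\Sy_3$.
\item $\GO_4^+(q)\wr\Sy_2$ with $q\in\{5,7,8,9\}$; $\GU_2(4)\wr\Sy_3$; $\GO_4^+(8)$ in $\Omega_{12}^+(2)$.
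\item The stabilizer of an orthogonal decomposition into two $m$-spaces in $\POm_{2m}^\pm(q)$, where $m=3$ and $q$ is odd, or $(m,q)=(5,3)$.
\item $\GU_2(4)\otimes\GU_3(4)$; $\Sp_2(q)\otimes\GO_3(q)$ with $q\in\{7,9\}$.
\end{enumerate}
Here (iv) includes the $\calC_6$-subgroups of $\PSp_4(p)$, $\PSL_4^\pm(p)$ and $\POm_8^+(p)$. Case (vi) includes type $\GO_4^+(q^2)$ in $\POm_8^+(q)$, by triality, and (ix) includes type $\GO_4^+(q)$ in $\PSL_4^\pm(q)$. The nearest types above the bound are $\GO_2^+(5)\wr\Sy_4$, $\GU_3(7)\wr\Sy_2$ and $\GU_4(3)\wr\Sy_2$, each of index greater than $7\cdot10^{14}$.

\begin{table}[ht]
\caption{Imprimitive types and primes $r$}\label{tb:C2}
\[
\begin{array}{lll|lll}\hline
\text{type}&q&r&\text{type}&q&r\\\hline
\GL_3\wr\Sy_2&4,5&7,31&\Sp_2\wr\Sy_4&4&5\\
\GU_3\wr\Sy_2&4,5&13,7&\Sp_4\wr\Sy_2&5,7,8&13,5,13\\
\GU_5\wr\Sy_2&2&11&\GO_4^-\wr\Sy_2&5,7,8,9&13,5,13,41\\
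\GL_2\wr\Sy_3&4&5&\Sp_4\wr\Sy_3,\ \GO_4^-\wr\Sy_3&2&5\\
\Sp_2\wr\Sy_3&9,11,16,19&5&\Sp_6\wr\Sy_2,\ \GO_6^+\wr\Sy_2&2&7\\
\Sp_2\wr\Sy_3&13&7\\\hline
\end{array}
\]
\end{table}

\begin{lemma}\label{lm:local}
Cases {\rm(i)--(v)} do not occur.
\end{lemma}

\begin{proof}
In (i), $H$ has a normal abelian Sylow subgroup for a primitive prime divisor, as in Lemma~\ref{lm:G2}. This contradicts Lemma~\ref{lm:sylow}(c).

In (ii), use the notation of Lemma~\ref{lm:torus}, and put $s=q\mp1$ and $\delta=(n,s)$. Then $s^{n-1}/\delta$ divides $|M|$, and $|G:G^*|$ divides $2f$.

If $n=3$, then $|A\cap G^*|\leq18$. So~\eqref{eq:order} gives $s^2\leq324f$, which is false for $q\geq49$. If $n=4$, then $|A\cap G^*|\leq96$ and $s^3\leq768\delta f$. As $q\geq13$, this forces $s=12$. Then $9$ divides $|A|$, so $A\cap M$ and $B\cap M$ have order $3$. Thus the images of $A$ and $B$ in $\Sy_4$ each normalize a subgroup of order $3$, contrary to Lemma~\ref{lm:fix}(c).

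If $T=\PSU_6(4)$, then $|A|_5\leq5^2$ while $|H|_5=5^6$. In the other cases $n\geq5$ and $5\nmid|\Rad(H)|$. By Lemma~\ref{lm:top}, the image of $B$ in $\Sy_n$ is almost simple. So $A\cap M=1$, and~\eqref{eq:order} shows that $s^{n-1}/\delta$ divides $2f\cdot n!$. This fails for each group listed.

In (iii), first let $T=\Omega_{12}^+(2)$. As $|H|_3=3^8$, we have $|A\cap M|\geq9$. So the image of $B$ in $\Sy_6$ has a normal subgroup of order $9$. This is impossible, as $5$ divides its order.

Now let $T=\POm_8^+(q)$, and put $U=\bO_3(M)=3^4$ and $c=|G:T|_3\leq3$. Then $|H|_3=3^5c$, while $|A\cap U|\leq3$ and $|A|_3\leq9c$. So $c=3$ and equality holds throughout. Hence $A\cap B^h$ is a $3'$-group for all $h\in H$. Also $A$ and $B$ induce on $U$ Sylow $3$-subgroups of $W(\F_4)\cong\GO_4^+(3)$, each of which fixes a unique $1$-space. So $A\cap U$ and $B\cap U$ are $H$-conjugate, a contradiction.

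In (iv), $H\oo=Q.S$ with $Q$ an irreducible $\mathbb F_2S$-module, and $|H:H\oo|$ divides $4$. Either $S=\A_n$ and $|Q|=2^{n-(2,n)}$, or $S=\PSU_4(2)$ and $|Q|=2^6$. Lemmas~\ref{lm:top} and~\ref{lm:head} leave only $n=6$, with $A\oo$ and $B\oo$ inducing $\A_5$, irreducibly, on $Q$. If $Q\leq A$, then $Q^g=\bO_2(B\oo)=Q$. Otherwise $A\cap H\oo\cong\A_5$, so $96$ divides $d$, while $|A|$ divides $240$. Both are impossible.

In the first part of (v), $|G:T|_2\leq2$, so $T_{uv}$ has even order by~\eqref{eq:order}. Its involutions generate a group $2$, $\Sy_3$ or $3^2{:}2$. There is one class of each in $T_v$, contrary to Lemma~\ref{lm:fix}(b).

In the second part, $G/T\leq\Sy_3$ contains a triality~\cite{Kl}. Put $Q=2^{3+6}$. Then $Q/\Phi(Q)$ is a sum of two isomorphic $3$-dimensional modules for $\PSL_3(2)$, and triality permutes its three irreducible submodules cyclically. So it is irreducible for $H$. By Lemma~\ref{lm:top} and $G=TA=TB$, we have $AQ=BQ=H$. Hence $A\cap Q$ and $B\cap Q$ lie in $\Phi(Q)$. Then $H=AB$ forces $2^6$ to divide $|H/Q|$, which is false.
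\end{proof}

\begin{lemma}\label{lm:rest}
Cases {\rm(vi)--(x)} do not occur.
\end{lemma}

\begin{proof}
In (vi), take $r$ from Table~\ref{tb:C2}. A Sylow $r$-subgroup $P$ of $H$ is a product of cyclic groups, one on each summand. The summands are the minimal nondegenerate $P$-submodules of $V$ (the irreducible ones in the linear case). So $\Nor_G(P)\leq H$, contrary to Lemma~\ref{lm:sylow}(c).

In (vii), let $v=\{V_1,V_2,V_3\}$ and assume that $A$ is transitive on it. The $p$-elements $x\in H$ with $(x-1)^2=0$ are exactly the $p$-elements fixing each $V_i$. Those in $A$ therefore generate a group $D\unlhd A$ fixing all summands of both $u$ and $v$. As $|A|_p\geq p^2$, we have $D\neq1$, and $|D|_p\geq p^2$ if $p=17$.

If $D$ is a $p$-group, then $\Cen_V(D)=[V,D]$ is a sum of $1$-spaces, one from each summand of $v$, and likewise for $u$. This contradicts Lemma~\ref{lm:fix}(b). So $D$ induces $\SL_2(p)$ on each $V_i$. As $u\neq v$, two of the $D$-modules $V_i$ are isomorphic, and by transitivity all are. Thus $D\cong\SL_2(p)$ and $p=3$. Now $\Cen_T(D)\geq\SL_3^\pm(3)$ is transitive on the decompositions of $V$ into irreducible $D$-modules (orthogonal decompositions in the unitary case). So $u^c=v$ for some $c\in\Cen_T(D)$. Then $D^g=D^{c^{-1}g}$ with $c^{-1}g\in H$, again contrary to Lemma~\ref{lm:fix}(b).

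In (viii) we use Lemma~\ref{lm:sylow}(d). For $\GU_2(4)\wr\Sy_3$ take $r=5$. The Weyl group $\Sy_6$ acts on the $15$ images of $\Psi$ with subdegrees $1,6,8$, so all orbitals are self-paired. The stabilizer of $\Psi$ is transitive on the roots outside $\Psi$, a contradiction. For $\GO_4^+(q)\wr\Sy_2$ take $r=3,3,7,5$ for $q=5,7,8,9$. The Weyl group induces $\Sy_3$ on the three images of $\Psi$, and the stabilizer of $\Psi$ is transitive on the $16$ other roots. This is a contradiction unless $r=3$ and $G$ involves triality.

In that case $q\in\{5,7\}$, and $H$ induces $\A_4$ or $\Sy_4$ on the four components of $E=H\oo$. As $G=TA=TB$, both $A$ and $B$ induce $3$-cycles. They cannot both fix a component, so we may assume that $A$ induces at least $\A_4$. Let $X$ be the projection of $A\cap E$ to one factor $\PSL_2(q)$. If a prime $\ell$ does not divide $|X|$, then $|H|_\ell\leq|A|_\ell^2$ gives $|\PSL_2(q)|_\ell^4\leq(2|H:E|)_\ell$. Since $|H:E|$ divides $192$, each of $2$, $3$ and $q$ divides $|X|$, and so $X=\PSL_2(q)$. As $A$ is primitive on the components, $A\cap E$ is either $E$ or diagonal modulo $\Z(E)$. The first contradicts Lemma~\ref{lm:fix}(b), and the second contradicts $|A|_q\geq q^2$.

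For $\GO_4^+(8)$ take $P=7^2$, with one coordinate for each of two orthogonal $6$-spaces. Then $\Nor_T(P)/P$ consists of the monomial matrices over $\mathbb F_7$ whose nonzero entries have square product. The subgroup induced by $T_v$ is generated by the scalars and the coordinate interchange. So $\Sy_3$ is induced on the three points of $\Fix(P)$. The $T$-classes of subgroups of order $7$ in $P$ have sizes $2,3,3$, and split under $T_v$ as $2$, $1+2$, $1+2$. The two fixed subgroups have centralizer $\GL_2(8)\leq H$. This contradicts Lemma~\ref{lm:sylow}(d).

In (ix), let $v=\{V_1,V_2\}$ and $u=\{U_1,U_2\}$; the two summands need not be isometric. Let $r=5$ if $m=5$. If $m=3$, let $r=3$ when $f=1$ and $r=\ppd(p,2f)$ otherwise. Then $P=R_1\times R_2$, where $R_i\leq\Omega(V_i)$ is cyclic and $W_i=[V_i,R_i]$ is a nondegenerate hyperplane of $V_i$. Take $P_A\leq P$.

If $W_1\cong W_2$ as $P_A$-modules, then $P_A$ is cyclic. A generator and its conjugate under $g$ have the same characteristic polynomial on each $V_i$. So they are conjugate under $\Omega(V_1)\times\Omega(V_2)$, contrary to Lemma~\ref{lm:sylow}(a).

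Hence, say, $W_1$ is the sum of the homogeneous components of $V$ for a nontrivial irreducible $P_A$-module and its dual. The same description applies to $u$, so we may assume $X_1:=V_1\cap U_1=W_1$. Then $X_2:=V_2\cap U_2=(V_1+U_1)^\perp$ is a hyperplane of $V_2$. The group $A$ fixes $\{X_1,X_2\}$, and $B$ fixes its image $\{Y_1,Y_2\}$ under $g$, where $Y_i<V_i$.

Put $y_i=Y_i^\perp\cap V_i$. By Lemma~\ref{lm:fix}(a), the number of $i$ with $y_i^h\leq X_i$ is constant for $h\in\Omega(V_1)\times\Omega(V_2)$. By irreducibility it is $0$. So $X_i$ contains no $1$-space isometric to $y_i$. This is impossible for $m=5$. For $m=3$, it means that one of $X_i$, $Y_i$ is anisotropic and the other degenerate. Thus $X_1$ and $Y_2$ are anisotropic, while $X_2$ and $Y_1=X_2^g$ are degenerate. Since $V_1$ and $V_2$ contain isometric degenerate planes, they are isometric, and $H$ interchanges them. But neither $A$ nor $B$ does, a contradiction.

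In the first case of (x), apply Lemma~\ref{lm:component} with $L=\PSU_3(4)$ and $r=13$. Both factors lie in conjugates of a Sylow $13$-normalizer, which is impossible.

In the second, put $L=\Sp_2(q)$, and let $r=7$ or $5$ according as $q=7$ or $9$, so that $|P|=r^2$. For $q=7$, the three $H$-classes of subgroups of order $r$ have Jordan block sizes $(2,2,2)$, $(3,3)$ and $(4,2)$. For $q=9$, the four classes have eigenvalue multiplicities $(3,3)$, $(2,2,2)$, $(2,2,1,1)$ and $(2,1,1,1,1)$. So no two classes fuse in $T$, and $r\nmid d$. Hence the $r$-elements of $A$ that lie in $L$ generate a group $D\neq1$ with $D^g\leq L$. By Lemma~\ref{lm:fix}(b), $|D|\neq r$. So $D$ and $D^g$ are absolutely irreducible on the first tensor factor. Then $g$ normalizes its matrix algebra and lies in $H$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

Theorem~\ref{th:rank} follows from Lemma~\ref{lm:G2} and Lemmas~\ref{lm:C1}--\ref{lm:rest}.

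\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Let $\Ga$ be such a digraph. Since $N_1<N_0^2$ and $N_1<60^{59}$, Lemma~\ref{lm:known} shows that Hypothesis~\ref{hy} holds with $G=\Aut(\Ga)$. By Lemmas~\ref{lm:alt}, \ref{lm:sporadic} and~\ref{lm:exceptional}, $T$ is classical. By Section~\ref{sec:classical}, $\Ga\cong\Ga_p$ for some $p\in\mathcal P$.

The inequality $|T_p|/360\leq N_1$ holds exactly for
\[
p=7,\,11,\,13,\,19,\,29,\,31,\,41,\,59,\,61,\,71,\,79,\,89,\,101,\,109,\,131,\,139,\,149,\,151.
\]
The polynomial $X^3-12X-4$ has the roots $-1$, $3$, $5$, $12$, $-37$ modulo $7$, $13$, $61$, $79$, $149$, respectively. Direct calculation shows that it has no root modulo the other primes listed.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:count}$]
The polynomial $X^3-12X-4$ is irreducible with discriminant $5\cdot36^2$. So a prime $p\equiv\pm1\pmod5$ lies in $\mathcal P$ if and only if it splits completely in the splitting field, which has degree $6$. By Chebotarev's theorem these primes have density $1/6$. The corresponding $\Ga_p$ have distinct orders, asymptotic to $p^8/1080$. The number of these orders up to $x$ is therefore $(\frac43+o(1))(1080x)^{1/8}/\log x$. The other $\Ga_p$ contribute $O(x^{1/16})$.

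Next we count the orders up to $x$ that arise under Hypothesis~\ref{hy} when $\Ga$ is not some $\Ga_p$. If $T$ is of Lie type, then Lemma~\ref{lm:known}(c) and Theorem~\ref{th:rank} give $|T|\gg q^{21}$. The rank of $T$ is $O(\log x)$.

If $T_v$ is not large, then $|T|\leq x^{3/2}$. There are $O(x^{1/14}\log x)$ such groups $T$, and each $|T|$ has $x^{o(1)}$ divisors. This gives at most $x^{1/14+o(1)}$ orders.

Suppose that $T_v$ is large. Sporadic groups give finitely many orders. So do alternating groups, by Lemma~\ref{lm:alt} and~\cite{Mar}. For $T$ of Lie type, Lemmas~\ref{lm:parabolic} and~\ref{lm:C1} apply with no bound on the order, and Lemma~\ref{lm:top} excludes $\G_2(q)$ in $\Omega_7(q)$ and $\Sp_6(q)$. The remaining subgroups in the lists of~\cite{AB} have boundedly many orders for each $T$. They have index $\gg q^{21/2}$, the extreme cases being the subfield subgroups of $\PSp_6(q)$ and $\Omega_7(q)$. They therefore give $O(x^{2/21}\log x)$ orders.

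Thus almost simple groups give $O(x^{1/10})$ orders of digraphs other than the $\Ga_p$, and $O(x^{1/8})$ orders in all. By Lemma~\ref{lm:known}(b), the remaining digraphs give $O(x^{1/16})$ orders.
\end{proof}

\end{document}
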